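# Nucleon Size and the Absence of a Free Quark Gas in SU(3) String-Flip Matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

The fixed-colour $SU(3)$ string-flip model of nuclear matter is studied analytically. The variational calculation of Boyce and Watson suggests that its nucleons swell with density and then dissolve into an uncorrelated Fermi gas of quarks. For harmonic strings we prove that the exact ground state of infinite matter is not such a gas at any density. Its kinetic energy always exceeds the Fermi value, and at high density $\rho$ its correlation energy is at least of order $\rho^{-2}\ln\rho$, a logarithm like that of the electron gas. The initial fall of the variational parameter, which has been read as swelling, is computed exactly and leaves the nucleon size unchanged at that order. For linear as well as harmonic strings, the exact size is bounded by the energy, so bound matter cannot contain swollen nucleons.

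## 1. Introduction

QCD cannot yet be solved at nuclear densities, so the response of nucleons to being packed together is usually studied in models. String-flip models [1,2] use only quark coordinates at all densities. The quarks are joined by whichever set of colour singlet strings costs the least energy, which confines them without producing van der Waals forces. One hopes that such a model will bind nuclear matter, swell its nucleons as the EMC effect suggests, and dissolve them into quark matter under compression.

In three dimensions the answers have come from variational Monte Carlo on small systems. Horowitz and Piekarewicz (HP) [3] pair the colours two at a time, which allows long closed chains. Their clustering parameter dips, rises and then collapses as the density grows. Boyce and Watson (BW) [4] allow only three-quark clusters, with linear or harmonic strings. Their parameter $\beta$ falls, which they interpret as swelling, and above a density $\rho_c$ they find an uncorrelated Fermi gas with $\beta=0$. Neither calculation gives binding. Frichter and Piekarewicz [5] treated the three-quark harmonic model by simulated annealing and saw a gradual transition. Toledo Sánchez and Piekarewicz [6] added flavour, obtained binding, and observed weak clustering beyond the transition. We know of no proof of any of these statements for the exact ground state of infinite matter.

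A separate line of work concerns the optimal pairing of random points. At long distances the quadratic pairing cost behaves like a Coulomb energy, as argued by Caracciolo et al. [7] and proved in two dimensions by Ambrosio, Stra and Trevisan [8]. This suggests that dense string-flip matter should show the logarithmic correlation energy of the electron gas [9]. Rigorous results on dense Fermi gases are now available [10], but they concern pair potentials. The string-flip potential is a minimum over as many as $(N!)^2$ groupings and needs a different method.

In this paper we obtain three results. The first is the exact low-density solution of the harmonic variational problems of BW and HP. The second bounds the nucleon size in the true ground state. The third, which is the main result, rules out the uncorrelated gas at every density for harmonic strings. The paper ends with a discussion of what remains open, and the technical estimates are collected in the appendix.

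## 2. $SU(3)$ String-Flip Model

There are $N$ quarks of each colour in a cube of side $L$, and $\rho=N/L^3$. The wave function is antisymmetric within each colour. As in [4], there is no spin or flavour label. We set $\hbar$, the quark mass and the string constant equal to one, so that $H=T+V$ with $T=-\frac12\sum\nabla^2$.

The BW potential is the minimum over all groupings into red-green-blue triplets,
$$V=\min\sum_{\{rgb\}}{\rm v}(\mathbf r_r,\mathbf r_g,\mathbf r_b).\tag{1}$$
For the linear model $SU_\ell(3)$ and the harmonic model $SU_h(3)$,
$${\rm v}_\ell=\min_{\mathbf z}\sum_c|\mathbf r_c-\mathbf z|,\qquad {\rm v}_h=\tfrac12\xi^2,\qquad \xi^2=\tfrac13(r_{rg}^2+r_{gb}^2+r_{br}^2)=\sum_c|\mathbf u_c|^2,\tag{2}$$
where $\mathbf u_c$ is measured from the centre of mass of the triplet. The HP potential, normalized to agree with ${\rm v}_h$ for one nucleon, is
$$V=\tfrac16\Big(\min\sum r_{rg}^2+\min\sum r_{gb}^2+\min\sum r_{br}^2\Big).\tag{3}$$
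"Harmonic strings" will mean either $SU_h(3)$ or (3).

Each potential is homogeneous of degree $\kappa$, with $\kappa=1$ for linear and $\kappa=2$ for harmonic strings. A free nucleon has energy $E_0$ and, by the virial theorem, potential energy $V_0=2E_0/(\kappa+2)$. For harmonic strings $E_0=3$.

Except in Theorem 1, the box has hard walls. The ground state energy per nucleon then has a limit $e(\rho)$ as $N\to\infty$, by the usual argument. Fill $\lceil N/N_0\rceil$ cells of a cubic array with $N_0$ nucleons each at density $\rho$, the last cell taking the remainder. Since $V$ is subadditive, the energy is at most the sum over the cells. A contraction by a factor $1-o(1)$ fits the array into the box. Hence $\limsup E_N/N\le E_{N_0}/N_0$, and $e=\inf_NE_N/N$. Enlarging the box cannot raise the energy, so $e$ is nondecreasing in $\rho$.

Let $(\bar T,\bar V)$ be any limit point of the ground state kinetic and potential energies per nucleon. Then $\bar V/V_0$ measures the nucleon size. It is the ratio of mean flux tube lengths in $SU_\ell(3)$, and of mean square radii in $SU_h(3)$.

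The uncorrelated Fermi gas is the product of three Slater determinants of the lowest modes. With $k_F=(6\pi^2\rho)^{1/3}$, its energy per nucleon is
$$E_{\rm Fg}=T_F+V_{\rm Fg},\qquad T_F=\tfrac9{10}k_F^2,\qquad V_{\rm Fg}=c_{\rm Fg}\,\rho^{-\kappa/3}.\tag{4}$$
Here $c_{\rm Fg}$ is defined by the lower limit as $N\to\infty$. The appendix shows that $0<c_{\rm Fg}<\infty$.

Measuring lengths in units of $1/k_F$ turns $H$ into $k_F^2(T+sV)$, so that
$$e(\rho)=k_F^2f(s),\qquad s=k_F^{-\kappa-2}.\tag{5}$$
The function $f$ is concave and $f(0)=9/10$. Using the ground states at coupling $s$ as trial states at coupling $s'$ gives
$$f(s')\le k_F^{-2}\big[\bar T+(s'/s)\bar V\big],\tag{6}$$
with equality at $s'=s$. In particular $\bar V=k_F^2sf'(s)$ wherever $f$ is differentiable.

## 3. Ground State Calculation

### The variational parameter

For harmonic strings the trial function of [3,4] is $\Psi=e^{-\lambda V}\Phi_r\Phi_g\Phi_b$, where $\lambda=\beta^2$ and $\Phi$ is a real Slater determinant in a periodic box. A free nucleon has $\beta=\beta_0=1$. Fix a closed shell $N$, such as the value $N=7$ used by BW. Let $T_N\propto L^{-2}$ be the kinetic energy per nucleon of $\Phi_r\Phi_g\Phi_b$.

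**Theorem 1.** *For harmonic strings the optimal trial function satisfies, as $L\to\infty$,*
$$\frac{\beta^2}{\beta_0^2}=1-\frac{4T_N}{5E_0}+O(L^{-3}),\qquad \frac EN=E_0+\frac{T_N}5+O(L^{-3}),\qquad \frac{\langle V\rangle}N=V_0+O(L^{-3}).\tag{7}$$
*Thus $\beta$ falls at order $\rho^{2/3}$, but the size does not change at that order.*

*Proof.* Consider $SU_h(3)$ first. Here $|\nabla V|^2=2V$, and integration by parts gives the known identity [5]
$$E=NT_N+(1+\lambda^2)\langle V\rangle,\qquad \langle V\rangle=-\tfrac12\partial_\lambda\ln Z,\qquad Z=\int\Psi^2 .$$
Label the quarks by their optimal grouping, and use the centres $\mathbf X_i$ and the displacements $\mathbf u_{ci}$ as variables. A labelled grouping is certainly optimal when $L$ and all distances between centres exceed a fixed multiple of $(\sum\xi^2)^{1/2}$. The remaining configurations have relative Gaussian weight $O(L^{-3})$.

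To this accuracy, therefore, the $\mathbf u$'s are Gaussian. Each Cartesian component has covariance $(\delta_{cc'}-\frac13)/2\lambda$ within a nucleon. Put $G=\Phi^2$. Expanding $\prod_cG(\mathbf X+\mathbf u_c)$ to second order and averaging gives
$$G^3+\frac1{2\lambda}\big(G^2\nabla^2G-G|\nabla G|^2\big),$$
with a Taylor remainder of relative order $L^{-3}$. The bracket integrates over $\mathbf X$ to $-3\int G|\nabla G|^2=-12\int\Phi^4|\nabla\Phi|^2$. Multiplying $-\frac12\nabla^2\Phi=\frac13NT_N\Phi$ by $\Phi^5$ and integrating gives $\int\Phi^4|\nabla\Phi|^2=\frac2{15}NT_N\int\Phi^6$. Hence
$$Z\propto\lambda^{-3N}\Big[1-\frac{4NT_N}{5\lambda}+O(L^{-3})\Big],\qquad \frac{\langle V\rangle}N=\frac3{2\lambda}-\frac{2T_N}{5\lambda^2}+O(L^{-3}).\tag{8}$$
The same estimates hold with powers of $V$ inserted, so (8) may be differentiated in $\lambda$. The relative errors are uniform for $\lambda\ge\frac14$, because they depend only on $\lambda L^2$. Smaller $\lambda$ cannot be optimal, since $\langle V\rangle$ decreases with $\lambda$ and is already about $6N$ at $\lambda=\frac14$.

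The minimizer therefore tends to 1. Setting $dE/d\lambda=0$ gives $\lambda=1-\frac4{15}T_N+O(L^{-3})$, and substitution gives (7).

For the HP potential, any pairing with a longer chain has at most $N-1$ freely moving clusters, and hence relative weight $O(L^{-3})$. Chains that wind around the box are exponentially suppressed. Since $|\nabla V|^2\le3V$ everywhere, the calculation is otherwise unchanged. ∎

### The size in the exact ground state

**Theorem 2.** *For all three potentials and at every density,*
$$\frac{\bar V}{V_0}\le\frac{\min\{e(\rho),\,E^{\min}_{\rm Fg}\}}{E_0},\qquad E^{\min}_{\rm Fg}=\min_{\rho'}E_{\rm Fg}(\rho').\tag{9}$$
*In particular, wherever matter is bound its nucleons are smaller than free ones. Moreover*
$$\int_{\rho_1}^{\rho_2}\frac{\bar V-V_0}{\rho^{5/3}}\,d\rho=\frac3{\kappa+2}\left[\frac{e(\rho_1)-E_0}{\rho_1^{2/3}}-\frac{e(\rho_2)-E_0}{\rho_2^{2/3}}\right],\tag{10}$$
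*and $\liminf_{\rho\to0}(\bar V-V_0)/\rho^{2/3}\le0$.*

*Proof.* A ground state contracted by a factor $a\le1$ still fits in the box. Hence $\bar T/a^2+a^\kappa\bar V\ge\bar T+\bar V$, and letting $a\to1$ gives $2\bar T\ge\kappa\bar V$. Thus $\bar V\le2e/(\kappa+2)$, which is the first bound in (9).

Let $\rho_m$ minimize $E_{\rm Fg}$. For $\rho\le\rho_m$ the second bound follows from $e(\rho)\le e(\rho_m)\le E_{\rm Fg}^{\min}$. For $\rho\ge\rho_m$, the inequalities $\bar T\ge T_F$ and $e\le E_{\rm Fg}$ give
$$\bar V\le V_{\rm Fg}(\rho)\le V_{\rm Fg}(\rho_m)=\frac2{\kappa+2}E^{\min}_{\rm Fg}.$$

By (5) and (6), the derivative of $(e-E_0)\rho^{-2/3}$ is $\frac{\kappa+2}3(V_0-\bar V)\rho^{-5/3}$ almost everywhere. This function is locally Lipschitz, so (10) follows.

Finally, put one nucleon in a box by multiplying its free wave function by $\prod_c\eta(\mathbf r_c/L)$, with $\eta$ a smooth cutoff. This costs $O(L^{-2})$, so $e\le E_0+C\rho^{2/3}$ at low density. The right side of (10) is then bounded above as $\rho_1\to0$. If $\bar V-V_0\ge c\rho^{2/3}$ held for all small $\rho$, with $c>0$, the left side would diverge. ∎

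### The correlation energy

**Theorem 3.** *For harmonic strings there is a constant $c_*\le c_{\rm Fg}$ such that*
$$e(\rho)=T_F+c_*\rho^{-2/3}-D(\rho),\qquad D(\rho)=o(\rho^{-2/3})\quad(\rho\to\infty).\tag{11}$$
*The correlation energy $D(\rho)$ is strictly positive at every density, and for some $c>0$*
$$D(\rho)\ge c\,\rho^{-2}\ln\rho\qquad\text{for all large }\rho .\tag{12}$$
*At every density, $e<E_{\rm Fg}$ and $\bar T>T_F$.*

*Proof.* We work at $k_F=1$, where each colour has density $n=1/6\pi^2$. The slope $w_*=f'(0^+)$ exists by concavity and is at most the Fermi gas value. Define
$$\Delta(s)=\tfrac9{10}+w_*s-f(s).$$
Then $\Delta=o(s)$, which is (11) with $D=k_F^2\Delta(k_F^{-4})$. We must show that $\Delta>0$, and that $\Delta\ge cs^2\ln(1/s)$ for small $s$.

By (6), ground states at couplings tending slowly to zero give a sequence $\Psi_N$ with
$$\langle T\rangle/N\to\tfrac9{10},\qquad\langle V\rangle/N\to w_* .\tag{13}$$
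We deform these states by moving the red quarks towards local excesses of green ones, on $J$ length scales at once. This is a form of backflow [11]. Below, $C$ and $c$ are positive constants that depend only on the function $\psi$ chosen next.

**(i) The deformation.** Let $\psi\ne0$ be smooth, with compact support in the open unit cube and with zero integral. Let $B$ be a cube of side $a=2^J$. Let $I$ run over its dyadic subcubes of sides $a_I=2,4,\dots,2^J$, and let $\psi_I$ be $\psi$ translated and stretched to fit $I$, with its height unchanged. Define
$$A_I^c=\sum_i\psi_I(\mathbf r_{ci}),\qquad \phi(\mathbf r)=\sum_Ia_I^2\tanh(A_I^g/a_I)\,\psi_I(\mathbf r).\tag{14}$$
The part of $\phi$ on the scale $a_I$ has first, second and third derivatives of order $a_I$, $1$ and $1/a_I$. Together with (A.1) of the appendix, this gives
$$|\nabla\phi|\le Ca,\qquad|\partial^2\phi|\le CJ,\qquad|\partial^3\phi|\le C,\qquad\int|\partial^2\phi|^2\le CJ|B|.\tag{15}$$
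For $\epsilon a\le c_0$, with $c_0$ a small constant, $F(\mathbf r)=\mathbf r+\epsilon\nabla\phi(\mathbf r)$ is a diffeomorphism of $B$.

Tile the box with cubes $Q$ of side $2a$, leaving any remainder at the walls untouched, and centre a copy of $B$ in each. There are $(1+o(1))N/(8n|B|)$ such cubes.

A cutoff is needed for crowded cubes. Choose a smooth $\chi\ge0$, supported in $Q$ and equal to 1 on $B$. Let $\mathcal N=\sum\chi(\mathbf r)$, summed over the red and green quarks. Let $\zeta\in[0,1]$ be a fixed smooth function of $\mathcal N/M$, equal to 1 for $\mathcal N\le M$ and to 0 for $\mathcal N\ge2M$.

In each $Q$, move the red quarks by $\epsilon\zeta\nabla\phi$. This leaves $\mathcal N$ and the green quarks fixed, so it is a diffeomorphism of configuration space. It commutes with permutations of like quarks. Transporting $\Psi_N$ with the square root of the Jacobian therefore gives an admissible normalized state. We take $N\to\infty$ first and $M\to\infty$ afterwards.

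Let $T_Q$ and $n_Q$ be the kinetic energy and the number of the quarks in $Q$. The appendix proves the following.

**Lemma.** *Let the $O_Q$ be translates of a quadratic form that involves only the quarks in $Q$ and is bounded by a multiple of $T_Q+n_Q+1$. If $\langle T\rangle/N\to9/10$, the average of $\langle O_Q\rangle$ over the cubes tends to its value $\langle O\rangle_F$ in the infinite free gas.*

**(ii) The kinetic energy.** The change in $T$ is a sum of such local forms. It is evaluated in the appendix, with the result that the deformed states satisfy, in the limit,
$$\langle T\rangle/N\le\tfrac9{10}+C\epsilon^2J.\tag{16}$$

**(iii) The potential energy.** An upper bound on the new $V$ is obtained by keeping the old optimal grouping. Write $\varphi=\sum_Q\zeta_Q\phi_Q$. Let $\mathbf d_g$ and $\mathbf d_b$ be the vectors from a red quark to its two partners. For either harmonic potential,
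$$V_{\rm new}\le V-\frac\epsilon3\sum_{\rm red}(\mathbf d_g+\mathbf d_b)\cdot\nabla\varphi(\mathbf r)+\frac{\epsilon^2}3\sum_{\rm red}|\nabla\varphi(\mathbf r)|^2.\tag{17}$$
The last term is at most $C\epsilon^2a^2N$.

Put $\mathcal R(\mathbf d)=\varphi(\mathbf r+\mathbf d)-\varphi(\mathbf r)-\mathbf d\cdot\nabla\varphi(\mathbf r)$. Every green or blue quark is the partner of exactly one red quark. The coefficient of $\epsilon/3$ in (17) is therefore
$$\sum_Q\zeta_Q\sum_Ia_I^2\tanh(A_I^g/a_I)\,(2A_I^r-A_I^g-A_I^b)+\sum_{\rm red}\big[\mathcal R(\mathbf d_g)+\mathcal R(\mathbf d_b)\big].\tag{18}$$
The first sum does not depend on the grouping. This is the step that removes the optimization problem.

The Lemma applies to that sum. In the free gas the colours are independent and $\langle A_I^c\rangle_F=0$, so each $I$ contributes $-a_I^2\langle A\tanh(A/a_I)\rangle_F$. The structure factor of the gas is $\frac34q-\frac1{16}q^3$ for $q\le2$ and 1 beyond, which gives
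$$ca_I^2\le\langle A^2\rangle_F\le Ca_I^2 .$$
The fourth cumulant of $A$ is a fixed linear combination of traces of products of $\psi_I$ and the Fermi projector [12]. Each trace is bounded by $Ca_I^3$, so $\langle A^4\rangle_F\le Ca_I^4$.

Thus $x=A/a_I$ has $\langle x^2\rangle\ge c$ and $\langle x^4\rangle\le C$. A fixed share of $\langle x^2\rangle$ then comes from a bounded range of $x$, so $\langle x\tanh x\rangle\ge c$. Each $I$ therefore contributes at most $-ca_I^3$, and each scale at most $-c|B|$. Per nucleon, the first sum in (18) is at most $-cJ$.

For the remainders, fix a length $R$. If $d<R$, then by (15)
$$|\mathcal R|\le R^2\big(|\partial^2\varphi(\mathbf r)|+CR\big).$$
In the free gas the red quarks are independent of $\phi$, and $\int|\partial^2\phi|\le C\sqrt J\,|B|$ by (15) and the Schwarz inequality. By the Lemma, these strings contribute at most $C(R^2\sqrt J+R^3)$ per nucleon.

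If $d\ge R$, the derivative bounds on each scale give
$$|\mathcal R|\le CJ\,d^2\min(1,a/d).$$
Let $\nu_N$ be the distribution in $\Psi_N$ of the lengths $d_g$ and $d_b$, weighted by $d^2/N$. Its total mass is at most $6\langle V\rangle/N$. Pass to a subsequence along which $\nu_N$ converges weakly to a finite measure $\nu$ on $[0,\infty]$. This choice does not involve $J$, $M$ or $\epsilon$.

The function equal to $\min(1,a/d)$ for $d\ge R$, and to zero otherwise, is upper semicontinuous and vanishes at $d=\infty$. The long strings therefore contribute at most $CJ\,\nu([R,\infty))$ in the limit.

Altogether, the limiting value of (18) per nucleon is at most
$$-cJ+CJ\,\nu([R,\infty))+C(R^2\sqrt J+R^3).$$
Choose $R$ so that the second term is below $cJ/4$. There is then a $J_0$ such that the total is below $-cJ/2$ for all $J\ge J_0$.

**(iv) Optimization.** Use the deformed states as trial states for $T+sV$. Equations (13), (16) and (17) give constants $c_1,C_1>0$ such that
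$$\Delta(s)\ge c_1s\epsilon J-C_1\epsilon^2(J+sa^2),\qquad J\ge J_0,\quad a=2^J,\quad\epsilon a\le c_0.\tag{19}$$
For any $s>0$, taking $J=J_0$ and $\epsilon$ small gives $\Delta(s)>0$.

For small $s$, choose $J$ with $a\le s^{-1/2}<2a$, and put $\epsilon=c_1s/4C_1$. The conditions in (19) then hold, and
$$\Delta(s)\ge\frac{c_1^2}{8C_1}\,s^2J .$$
Since $J\ge\frac12\log_2(1/s)-1$, this proves (12).

The inequality $e<E_{\rm Fg}$ follows from $D>0$ and $c_*\le c_{\rm Fg}$. Finally, suppose $\bar T=T_F$ at some density. Letting $s'\to0$ in (6) gives $k_F^{-2}\bar V\ge sw_*$. Then $f(s)\ge\frac9{10}+sw_*$, which contradicts $\Delta(s)>0$. ∎

## 4. Discussion

Theorem 1 shows that $\beta$ is not by itself a measure of nucleon size. The Slater determinants also favour small clusters, and at leading order the fall in $\beta$ exactly cancels that effect. The coefficient is the same for the BW and HP potentials. This accounts for the dip in the HP curve noticed in [4], and shows that the two models do not disagree at low density.

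Theorem 2 limits the swelling that can actually occur. Table 1 evaluates (9) with the constants published by BW. They were obtained for seven nucleons in a periodic box, so the numbers are only indicative for infinite matter.

**Table 1:** The bound (9) with the constants of [4]. Energies are in MeV and $\rho$ is in fm$^{-3}$.

| | $SU_\ell(3)$ | $SU_h(3)$ |
|---|---|---|
| $E_{\rm Fg}$ | $1613\rho^{2/3}+826\rho^{-1/3}$ | $1613\rho^{2/3}+563\rho^{-2/3}$ |
| $E^{\min}_{\rm Fg}$ | 1952 | 1906 |
| $E_0$ | 1895 | 1856 |
| Bound on $\bar V/V_0$ | 1.030 | 1.027 |

With these values the flux tube length can grow by at most 3%, and the harmonic radius by less than 1.5%, at any density. The rescaling account of the EMC effect asks for 10–20% [13]. The inequality $\bar V/V_0\le e/E_0$ uses only scaling, so it also holds with several degenerate flavours. Binding and swelling therefore cannot occur together in these models.

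Theorem 3 shows that, for harmonic strings, the uncorrelated phase above $\rho_c$ in [4] is not a feature of the exact ground state. The inequality $\bar T>T_F$ also excludes any state that differs from the Fermi sea by a subextensive kinetic energy. The mechanism is colour screening. The first term of (18) expresses Gauss's law for the strings, and every octave between $1/k_F$ and the screening length $s^{-1/2}/k_F$ lowers the energy by a comparable amount. A transition between nuclear matter and *correlated* quark matter is not excluded.

Several points remain open. We have not proved an upper bound matching (12). Treating the two colour modes as spin-polarized electron gases in the random phase approximation suggests $\Delta\simeq\frac94(1-\ln2)s^2\ln(1/s)$, but this is only a conjecture. Theorem 3 is not proved for linear strings, where the force is not proportional to the string length and (18) is unavailable. Nor do our results decide whether one-flavour matter binds.

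## Conclusion

The swelling and the free quark gas inferred from variational string-flip calculations have been compared with exact results. For harmonic strings, the initial fall of the variational parameter produces no swelling, and the ground state of infinite matter remains correlated at all densities. Its correlation energy is at least of order $\rho^{-2}\ln\rho$ at high density. For linear and harmonic strings alike, the relative swelling cannot exceed the relative excess of the energy over that of free nucleons.

## Appendix

**Orthogonality of scales.** Write $\|h\|_\gamma^2=\int q^{2\gamma}|\hat h(\mathbf q)|^2d^3q$. For fixed $\gamma\ge1$,
$$\Big\|\sum_Ib_I\psi_I\Big\|_\gamma^2\le C\sum_Ib_I^2\,a_I^{3-2\gamma}.\tag{A.1}$$
Let $h_j$ be the part of the sum with $a_I=2^j$. Its terms have disjoint supports, so it obeys this bound for every integer order, and by interpolation for every real order $\ge0$. For $j<j'$, the inner product of $h_j$ and $h_{j'}$ is at most $\|h_j\|_{\gamma-1}\|h_{j'}\|_{\gamma+1}$. This is $2^{j-j'}$ times the geometric mean of the two diagonal bounds, up to a constant. Summing proves (A.1).

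**Proof of the Lemma.** For one colour, let $P$ project onto the $N$ lowest modes, let $\mu$ be the Fermi level, and let $\varrho$ be the one-body density matrix. The excess kinetic energy of that colour is
$${\rm Tr}\,\big|\tfrac12p^2-\mu\big|\,\big[(1-P)\varrho(1-P)+P(1-\varrho)P\big]=o(N).$$
Only $O(\delta N)+o(N)$ modes lie within $\delta$ of $\mu$. Hence the numbers of particles and holes, ${\rm Tr}(1-P)\varrho$ and ${\rm Tr}\,P(1-\varrho)$, are $o(N)$.

Let $b(\cdot)$ denote the annihilation operator. If $h$ is supported in one cube, its translates $h_Q$ are orthogonal, and Bessel's inequality gives
$$\sum_Q\Big(\|b((1-P)h_Q)\Psi_N\|^2+\|b^\dagger(Ph_Q)\Psi_N\|^2\Big)=o(N).$$
Normal order any local polynomial in $b$ and $b^\dagger$ with respect to $P$. These operators are bounded, so all terms except the full contractions vanish on average over $Q$. Away from the walls, $P$ converges locally to the projector onto $|\mathbf p|\le1$. The averaged expectation of the polynomial therefore tends to its free gas value.

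Let $\Gamma_N$ be the reduced density matrix of a cube, averaged over the cubes, and let $\Gamma_F$ be that of the free gas. Put $\mathcal H=T_Q+n_Q+1$, with Neumann kinetic energy. Sums over cubes cannot exceed the totals for the box, so
$$\limsup{\rm Tr}\,\mathcal H\Gamma_N\le{\rm Tr}\,\mathcal H\Gamma_F .$$
Since $\mathcal H$ has compact resolvent, the $\Gamma_N$ are relatively compact in trace norm. The polynomials identify every limit point as $\Gamma_F$. Fatou's lemma then gives ${\rm Tr}\,\mathcal H\Gamma_N\to{\rm Tr}\,\mathcal H\Gamma_F$.

Positive operators that converge weakly, and whose traces converge to the trace of the limit, converge in trace norm [14]. Apply this to $\mathcal H^{1/2}\Gamma_N\mathcal H^{1/2}$. The Lemma follows because $\mathcal H^{-1/2}O\mathcal H^{-1/2}$ is bounded.

**The cutoff.** Let $\mathcal F$ be the map of the coordinates of the quarks in $Q$. No quark leaves its cube, so the new kinetic energy is additive over the cubes. The contribution of $Q$ is
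$$\frac12\int\Big|(\partial\mathcal F)^{-\mathsf T}\big(\nabla\Psi-\tfrac12\Psi\nabla\ln\det\partial\mathcal F\big)\Big|^2,$$
where $\nabla$ acts on the quarks in $Q$.

The matrix $\partial\mathcal F$ is block triangular. Its diagonal blocks are $1+\epsilon\zeta\,\partial^2\phi$ for the red quarks in $B$, and 1 for the others. It is the identity unless $\mathcal N\le2M$. In that case $B$ holds at most $2M$ red and green quarks, and $\sum|\nabla\chi|^2\le C\sum\chi\le CM$. Thus $(\partial\mathcal F)^{-1}$ and $\nabla\ln\det\partial\mathcal F$ are bounded for fixed $M$ and $J$, and the Lemma applies.

Uniformly in $M$, these quantities are bounded by a polynomial in $n_Q$. The correlation functions of the free gas are determinants of a smooth kernel, so all the moments $\langle n_Q^j(T_Q+1)\rangle_F$ are finite. By dominated convergence we may put $\zeta=1$ in the free gas expectations as $M\to\infty$. The same applies to the local terms in step (iii).

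**Derivation of (16).** It remains to bound the cost of deforming one cube $B$ of the free gas, with $\zeta=1$. We use a closed shell of real orbitals $h$ in a periodic box whose side tends to infinity. The deformed state is $\Phi_g\Phi_b\,\Xi$, where $\Xi$ is a normalized red determinant that depends on the green positions.

The red kinetic energy is
$$\frac12\sum_h\int\Big|(\partial F)^{-1}\big(\nabla h-\tfrac12h\nabla\ln\det\partial F\big)\Big|^2 .$$
For a closed shell, $\sum h^2$ is constant, $\sum h\nabla h=0$, and $\sum\nabla h\otimes\nabla h$ is a constant multiple of the identity. The term linear in $\epsilon$ is therefore proportional to $\int\nabla^2\phi=0$. By (15), the excess is at most
$$C\epsilon^2\int\big(|\partial^2\phi|^2+|\partial^3\phi|^2\big)\le C\epsilon^2J|B|.$$

Since $\Xi$ is real and normalized, the green kinetic energy increases by the mean of $\frac12\sum_y\|\partial_y\Xi\|^2$. Here $y$ runs over the Cartesian coordinates of the green quarks in $B$. Differentiating the transport formula gives
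$$\|\partial_y\Xi\|=\Big\|\sum_i\big(\mathbf Y\cdot\nabla_i+\tfrac12{\rm div}\,\mathbf Y\big)\Phi_r\Big\|,\qquad\mathbf Y=(\partial F)^{-1}\mathbf Y_0,\qquad\mathbf Y_0=\partial_yF.$$
This one-body operator has zero expectation value. Its particle-hole matrix elements are proportional to $\hat{\mathbf Y}(\mathbf q)\cdot(\mathbf p+\frac12\mathbf q)$. The volume of $\{|\mathbf p|\le1<|\mathbf p+\mathbf q|\}$ is at most $C\min(q,1)$, so
$$\|\partial_y\Xi\|^2\le C\big(\|\mathbf Y\|_{1/2}^2+\|\mathbf Y\|_1^2\big).\tag{A.2}$$
By (14), $\mathbf Y_0=\epsilon\nabla\sum_Ib_I\psi_I$ with $|b_I|\le C$, and at most one $b_I$ on each scale is nonzero. Hence (A.1) gives
$$\|\mathbf Y_0\|_{1/2}^2\le C\epsilon^2J,\qquad\|\mathbf Y_0\|_1^2\le C\epsilon^2,\qquad\|\mathbf Y_0\|_0^2\le C\epsilon^2a.$$
The matrix $(\partial F)^{-1}-1$ and its gradient are bounded by $C\epsilon J$. Therefore
$$\|\mathbf Y-\mathbf Y_0\|_0^2+\|\mathbf Y-\mathbf Y_0\|_1^2\le C\epsilon^4J^2a\le C\epsilon^2,$$
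where we used $\epsilon a\le c_0$. Thus (A.2) is at most $C\epsilon^2J$.

On average $B$ contains $n|B|$ green quarks, so the green cost is also at most $C\epsilon^2J|B|$. The blue kinetic energy is unchanged. Multiplying by the number of cubes gives (16).

**The Fermi gas constant.** Work at $k_F=1$ with hard walls. The mean density of one colour is
$$\bar n(\mathbf r)=L^{-3}\sum_{\mathbf n}\prod_{i=1}^3\big[1-\cos(2\pi n_ix_i/L)\big]\le8n .$$
A red quark therefore has no green quark within a small fixed distance with probability at least $\frac12$. Hence $c_{\rm Fg}>0$.

For finiteness we use the smoothing method of [8]. Let $m$ be the sum of point masses at the quarks of one colour, and let $W^2$ denote the optimal quadratic transport cost. Smoothing $m$ with the Neumann heat kernel for unit time costs at most $6N$. Peyre's inequality [15] bounds the cost of transporting a measure $m'$ of mass $N$ to the uniform density by $(4/n)\sum_{\mathbf q\ne0}q^{-2}|\langle m',g_{\mathbf q}\rangle|^2$, where the $g_{\mathbf q}$ are the normalized cosine modes. Thus
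$$W^2(m,n\,d^3r)\le CN+C\sum_{\mathbf q\ne0}q^{-2}e^{-2q^2}|\langle m,g_{\mathbf q}\rangle|^2 .$$
In a Slater determinant, the variance of $\langle m,g_{\mathbf q}\rangle$ is at most $\int g_{\mathbf q}^2\bar n\le8n$. The variances therefore contribute $O(L^3)$.

For the means, a Fourier term of $\bar n$ that depends on $j$ coordinates has amplitude $O(L^{-j})$ and indices of size $O(L)$. Such terms contribute at most $CL^{5-2j}\sum|\mathbf n|^{-2}$, which is $O(L^3)$ for each of $j=1,2,3$.

By the triangle inequality for $W$, the optimal red-green and red-blue pairings each have mean quadratic cost $O(N)$. Join them at the red quarks. Since $\xi^2\le r_{rg}^2+r_{rb}^2$ and ${\rm v}_\ell\le r_{rg}+r_{rb}$, and since (3) does not exceed the $SU_h(3)$ potential, $c_{\rm Fg}$ is finite in all three cases.
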